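\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage[breaklinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\ket}[1]{\lvert #1\rangle}
\newcommand{\bra}[1]{\langle #1\rvert}
\newcommand{\proj}[1]{\ket{#1}\bra{#1}}
\newcommand{\norm}[1]{\left\lVert #1\right\rVert}
\newcommand{\reg}[1]{\mathsf{#1}}
\newcommand{\negl}{\mathrm{negl}}
\newcommand{\QMA}{\textup{QMA}}
\newcommand{\BQP}{\textup{BQP}}
\newcommand{\NP}{\textup{NP}}
\DeclareMathOperator{\tr}{Tr}

\title{\bf Round-optimal zero-knowledge proof systems for QMA\\
from one copy of the witness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Every problem in \QMA{} is known to have a quantum computational zero-knowledge
proof system. Previous proof systems with negligible soundness error, however,
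either consume many copies of the quantum witness or use polynomially many
rounds. We prove that both costs can be avoided at once. Assuming quantum-secure
one-way functions, every problem in \QMA{} has a proof system with soundness
error $2^{-n}$ against unbounded provers, in which the honest prover is efficient
and uses a single copy of the witness. With four messages the proof system is
$\varepsilon$-zero-knowledge. With any number of messages that tends to infinity,
however slowly, it is zero-knowledge in the standard sense. If many copies of
the witness are available, EFI pairs suffice for the same conclusions.

Both message counts are optimal for black-box simulation unless $\QMA=\BQP$. For
standard zero-knowledge this is a known theorem. For
$\varepsilon$-zero-knowledge we prove it, by ruling out three-message protocols
even when all of their messages are quantum.
\end{abstract}

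%------------------------------------------------------------------------------%
\section{Introduction}
%------------------------------------------------------------------------------%

A zero-knowledge proof system~\cite{GMR89} lets a prover establish a claim while
teaching the verifier nothing else. Goldreich, Micali and
Wigderson~\cite{GMW91} constructed such proof systems for all of \NP, and
Watrous~\cite{Wat09} showed that their construction withstands quantum
verifiers. Broadbent, Ji, Song and Watrous~\cite{BJSW16} extended the result to
\QMA, where the witness is itself a quantum state. They assumed a classical
commitment scheme that is unconditionally binding and quantum computationally
concealing. Their proof system catches a cheating prover only with
inverse-polynomial probability, and they asked whether the soundness error can
be made small while the number of rounds stays constant.

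The classical answer to this question is to run many copies of a basic protocol
in parallel, after the verifier has committed to its challenges~\cite{GK96}.
Two things go wrong in the quantum setting. First, each parallel execution
needs its own copy of the witness, and a prover who holds one quantum witness
may be unable to produce a second. Second, the simulator must learn the
committed challenge by rewinding the verifier, which disturbs the verifier's
state.

The second difficulty is partly inherent. Only problems in \BQP{} have
constant-round protocols with negligible soundness error and a standard
black-box simulator~\cite{CCLY21,CCLL24}. One must therefore either let the
number of rounds grow, or accept \emph{$\varepsilon$-zero-knowledge}, in which
the simulator achieves any inverse-polynomial accuracy $\varepsilon$ in time
polynomial in $1/\varepsilon$. This leaves the following question:
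\emph{How many messages does a zero-knowledge proof system for \QMA{} need, if
its soundness error must be negligible and the prover has only one witness?}

\subsection{Our contributions}

We settle this question for black-box simulation, for both notions of
zero-knowledge. Throughout, $n$ is the input length, and a \emph{witness} is a
state that a fixed \QMA{} verification procedure accepts with probability
$1-\negl(n)$. The remaining definitions are in Appendix~\ref{sec:prelim}.

\begin{theorem}\label{thm:main}
Assume that quantum-secure one-way functions exist. For every problem in \QMA{}
and every polynomially bounded function $t\geq 1$, there is a quantum
interactive proof system with $2t+2$ messages and the following properties.
\begin{enumerate}
\item The honest prover runs in polynomial time, uses one copy of the witness,
and is accepted with probability $1-\negl(n)$.
\item On a no-instance, every prover is accepted with probability at most
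$2^{-n}$.
\item For every polynomially bounded $L\geq 1$, there is a black-box simulator
that runs in strict time $\mathrm{poly}(n,L)$ and has error $O(L^{-t/4})$, where
the hidden constant is absolute.
\end{enumerate}
In particular, $t=1$ gives a four-message $\varepsilon$-zero-knowledge proof
system. If $t(n)\to\infty$, then taking $L=n$ shows that the proof system is
quantum computational zero-knowledge in the standard sense.
\end{theorem}

The commitments assumed in~\cite{BJSW16} imply one-way functions, so the
assumption is no stronger than theirs. The witness is also recoverable: if the
honest verifier sends one more classical message, the prover gets its witness
back with negligible disturbance.

When the witness can be supplied many times, the assumption can be weakened to
EFI pairs, which are equivalent to quantum bit commitments~\cite{BCQ23}.

\begin{theorem}\label{thm:efi}
If the honest prover is given polynomially many copies of the witness, then
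Theorem~\ref{thm:main} holds under the assumption that EFI pairs exist.
\end{theorem}

By~\cite{CCLL24}, the unbounded function $t$ cannot be replaced by a constant
for standard black-box zero-knowledge. Our third result shows that four messages
cannot be replaced by three for $\varepsilon$-zero-knowledge.

\begin{theorem}\label{thm:lower}
Suppose that a promise problem has a three-message quantum interactive protocol
with completeness at least $2/3$, negligible soundness error against
polynomial-time provers, and a polynomial-time black-box simulator with error at
most $1/3$. Then the problem is in \BQP.
\end{theorem}

\subsection{Overview of protocol and techniques}

The first ingredient is a three-message protocol that has exponentially small
soundness error, uses one witness, and is zero-knowledge for an honest verifier.
The prover sends many garbled circuits, which we call \emph{segments}. Each
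segment receives a state by teleportation, verifies it, and teleports it onward.
The verifier selects a random subset of the segments to inspect. Only then does
the prover join the other segments into a chain, by Bell measurements, and feed
the witness into the first of them. One witness thus passes through every
segment that is evaluated. Soundness needs just one of these segments to be
correct, because on a no-instance a correct segment rejects whatever state it
receives. In particular, the links of the chain never have to be verified.

The second ingredient handles dishonest verifiers. The verifier commits to its
challenge with a statistically hiding quantum commitment, which takes a single
message. The prover then has $t$ \emph{slots} in which it asks for openings. For
each slot there is an operator $H$ that describes the probability that the
verifier answers correctly. The operator $H^2$ corresponds to two successful
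trial runs of the slot, and these reveal the challenge. We insert the identity
\[
  I=\sum_{l=0}^{L-1}H^2(I-H^2)^l+(I-H^2)^L
\]
before each slot. Every term of the resulting expansion that contains a leading
factor $H^2$ can be implemented without the witness. The one remaining term has
norm at most $L^{-t/4}$. The simulator adds the implementable terms coherently
and applies amplitude amplification. Because no record is kept of the slot in
which the challenge was learned, the errors of the slots multiply.

For the lower bound, we implement the honest verifier's first action as a
reflection. Every attempt to rewind this verifier returns it to its initial
state, so a simulator is a short linear combination of ordinary provers.

\subsection{Comparisons to related work}

\begin{enumerate}
\item \emph{Proof systems for \QMA.}
Broadbent and Grilo~\cite{BG20} gave a three-message commit-and-open protocol
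with soundness error $1-1/\mathrm{poly}(n)$. Brakerski and Yuen~\cite{BY22} used
quantum garbled circuits to obtain constant soundness error with a one-bit
challenge. Their inspect-or-evaluate protocol is the starting point for ours,
but its parallel repetition needs many witnesses. The closest result to
Theorem~\ref{thm:main} is due to Brakerski, Canetti and
Qian~\cite[Theorem~6.3]{BCQ23}, who achieve negligible soundness error with one
witness. They need only EFI pairs, but they use general two-party quantum
computation, which takes polynomially many rounds.

\item \emph{Constant-round proof systems.}
Chia, Chung and Yamakawa~\cite{CCY21} obtained $\varepsilon$-zero-knowledge
proofs for \NP{} by adapting the five-message protocol of~\cite{GK96}, assuming
collapsing hash functions. Lombardi, Ma and Spooner~\cite{LMS22} analyzed that
protocol under a relaxed notion of expected running time. Even for \NP,
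Theorem~\ref{thm:efi} improves on the assumption and the message count
of~\cite{CCY21}, at the price of quantum communication.

\item \emph{Arguments.}
If soundness is required only against efficient provers, then constant-round
protocols for \QMA{} are known with non-black-box simulation from lattice
assumptions~\cite{BS20,CM21}, and with $\varepsilon$-simulation from one-way
functions~\cite{CCLY22}. Non-interactive arguments are known for a designated
verifier with a trusted setup~\cite{BCKM21}, and in the random oracle model with
many witnesses~\cite{Man26}. Kalai, Khurana and Raizes~\cite{KKR26} preserve a
single witness in an argument with a classical verifier and polynomially many
rounds. Our proof systems have no setup and are sound against unbounded provers.

\item \emph{Lower bounds.}
Three-message black-box zero-knowledge was ruled out for classical protocols
in~\cite{GKr96}. This was extended to quantum simulators when at most the last
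message is quantum~\cite{JKMR09}, and to $\varepsilon$-simulation when all
messages are classical~\cite{CCLY21}. These arguments let the verifier hash the
first message, a method that meets obstacles when that message is quantum
(cf.~\cite{ST26}). The bound of~\cite{CCLL24} allows quantum messages but
concerns negligible simulation error.

\item \emph{Borrowed tools.}
Our garbling by random Clifford operations is a variant of the scheme of
Bartusek, Coladangelo, Khurana and Ma~\cite{BCKM21}, which builds
on~\cite{BY22}. Joining garbled pieces after a cut-and-choose step is familiar
classically~\cite{NO09}. The verifier's commitment is that of Hhan, Morimae and
Yamakawa~\cite{HMY23} (see also~\cite{GJMZ23}), and the secret-shared slots
follow~\cite{PRS02}. Separating the states on which a verifier answers often
from those on which it rarely answers is an idea of~\cite{CCY21}. Linear
combinations of operators with oblivious amplitude amplification come
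from~\cite{Wat09,BCCKS15}. To our knowledge, the teleportation chain with its
soundness analysis, the multi-slot expansion, and the reflecting verifier are
new.
\end{enumerate}

\subsubsection*{Organization}

Section~\ref{sec:xi} constructs the honest-verifier protocols.
Section~\ref{sec:description} describes the full proof system, and
Sections~\ref{sec:soundness} and~\ref{sec:zk} complete the proofs of
Theorems~\ref{thm:main} and~\ref{thm:efi}. Section~\ref{sec:lower} proves
Theorem~\ref{thm:lower}, and Section~\ref{sec:conclusion} lists open questions.

%------------------------------------------------------------------------------%
\section{A three-message protocol that uses one witness}\label{sec:xi}
%------------------------------------------------------------------------------%

We use the term \emph{$\Xi$-protocol} from~\cite{BG20}, but allow the last
message to be quantum. The prover sends a register $\reg X$, the verifier sends
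a uniformly random $c\in\{0,1\}^k$, and the prover sends a register $\reg Y$.
The verifier decides by an efficient measurement of $(\reg X,\reg Y)$ that
depends on $c$. We also require an efficient \emph{honest-verifier simulator}.
Given a yes-instance and any $c$, it must output a state that is computationally
indistinguishable from the honest state of $(\reg X,\reg Y)$ for that $c$.

\begin{theorem}\label{thm:xi}
Every problem in \QMA{} has a $\Xi$-protocol with an efficient prover,
negligible completeness error, and soundness error at most $2^{-n-1}$, in each
of the following two settings.
\begin{enumerate}
\item Quantum-secure one-way functions exist, and the prover has one witness.
\item EFI pairs exist, and the prover has polynomially many witnesses.
\end{enumerate}
\end{theorem}

The first part is the main work of this section. The second is essentially
known~\cite{BG20,BCQ23}, and Section~\ref{sec:many} includes a proof for
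completeness.

\subsection{Segments}

Let $V$ be the verification circuit for the given instance, with an $m$-qubit
witness. Marriott--Watrous error reduction~\cite{MW05} leaves the witness
unchanged. Together with the Solovay--Kitaev theorem, it lets us assume that $V$
is a unitary circuit of Clifford and $T$ gates, with at least one $T$ gate, that
accepts every state with probability at most $2^{-2m-8n}$ on a no-instance. For
$\kappa\in\{0,1\}^{2m}$, let $\sigma_\kappa$ be the $m$-qubit Pauli operation
that accompanies the teleportation outcome $\kappa$. Up to a phase,
$\sigma_\kappa\sigma_\mu=\sigma_{\kappa\oplus\mu}$.

A \emph{segment} acts on a register $\reg Q$ that consists of two $m$-qubit
registers $\reg I$ and $\reg O$, ancillas in the state $\ket0$, and magic qubits
in the state $T\ket+$. The registers $\reg I$ and $\reg O$ are maximally
entangled with external registers $\reg I'$ and $\reg O'$, the \emph{ports}.
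On a classical input $\kappa\in\{0,1\}^{2m}$, the segment does the following.
\begin{enumerate}
\item It applies $\sigma_\kappa$ to $\reg I$.
\item It applies $V$ to $\reg I$ and the ancillas, copies the output bit into a
fresh \emph{verdict} qubit, and applies $V^*$.
\item It measures the verdict and performs a Bell measurement on
$(\reg I,\reg O)$. The $2m$ bits of the Bell outcome are its \emph{output}.
\end{enumerate}
Each $T$ gate is implemented by injection: apply a controlled-not from the data
qubit to a magic qubit, measure the magic qubit, and apply a phase gate to the
data if the outcome is $1$. The outcome is uniform and independent of the data.

Call each input bit and each measured bit a \emph{wire}. The segment is then a
sequence of steps $i=1,\ldots,d$ of the following form. Step $i$ reads the value
$b$ of one wire $w(i)$ and applies a Clifford operation $F_{i,b}$ to the
unmeasured qubits. It then measures a fixed, possibly empty, set of them in the
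standard basis. The first $2m$ steps read the input wires, and each later step
reads the preceding injection outcome. No wire is read twice, and the output
wires and the verdict are not read by any step.

\subsection{Garbling a segment}

Choose independent uniform \emph{labels} $\ell_{w,0},\ell_{w,1}\in\{0,1\}^n$ for
every wire $w$. For every measured qubit $w$, add to $\reg Q$ a block of $n$
qubits in the state $\ket{0^n}$, choose a uniform bit $z_w$, and define the
Clifford operation
\begin{equation}
  \Lambda_w:\ket s\ket y\mapsto(-1)^{z_ws}\ket s\ket{y\oplus\ell_{w,s}}
\end{equation}
on that qubit and its block. Let $\Lambda^{(i)}$ be the tensor product of these
operations over the qubits measured in step $i$. Let $\reg Q_i$ be what remains
of $\reg Q$ after step $i$, where each block is removed together with its qubit,
and let $\reg Q_0=\reg Q$. Choose independent uniform Clifford operations $E_i$
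on $\reg Q_i$, for $i=0,\ldots,d$, and set
\begin{equation}\label{eq:G}
  G_{i,b}=\bigl(E_i\otimes\Lambda^{(i)}\bigr)F_{i,b}\,E_{i-1}^*.
\end{equation}
We identify a Clifford operation, up to phase, with its tableau, padded to a
fixed length $a$.

The operations $G_{i,b}$ are encrypted in a way that is binding, in the spirit
of Naor's commitment~\cite{Nao91}. Let $g:\{0,1\}^n\to\{0,1\}^{a+10n}$ be a
pseudorandom generator, and let $h$ be a uniform $10n\times a$ binary matrix.
The encryption of $y\in\{0,1\}^a$ under the label $\ell$ is
$g(\ell)\oplus(y,hy)$. Decryption removes $g(\ell)$ and fails unless the result
has the form $(y,hy)$. Call $h$ \emph{good} if no string has two different
successful decryptions as the label varies. If $h$ is not good, then
$g(\ell)\oplus g(\ell')=(y,hy)$ for some $\ell,\ell'$ and some $y\neq0$. By a
union bound over the pairs of labels,
\begin{equation}\label{eq:good}
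  \Pr[h\text{ is not good}]\leq2^{2n-10n}=2^{-8n}.
\end{equation}

The \emph{garbled segment} consists of $h$, the register $\reg Q$ after $E_0$
has been applied to it, and a table. Row $(i,b)$ of the table is the encryption
of $G_{i,b}$ under $\ell_{w(i),b}$.

To \emph{evaluate} a garbled segment, one needs an input $\kappa$ and one label
for each input wire. In step $i$, the evaluator knows the value $b$ and a label
of the wire $w(i)$. It decrypts row $(i,b)$, and rejects if this does not yield
a Clifford operation. It applies that operation and measures the qubits and
blocks of step $i$, obtaining their values and labels. At the end it accepts if
the verdict is $1$. By \eqref{eq:G} and induction on $i$, evaluation with
correct labels performs the segment, with $\reg Q_i$ encrypted by $E_i$ after
step $i$.

Finally, let $\ket\gamma$ be the pure state produced by running the garbling
procedure coherently, on a uniform superposition of its random bits. The
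\emph{public part} of $\ket\gamma$ is the garbled segment. The \emph{private
part} holds the random bits, the workspace and the ports. One can efficiently
test for $\ket\gamma$ by inverting its preparation circuit.

\subsection{The protocol}

Let $k=n+2$.
\begin{enumerate}
\item The prover prepares $k$ copies of $\ket\gamma$ and sends their public
parts $\reg X_1,\ldots,\reg X_k$.
\item The verifier sends a uniform $c\in\{0,1\}^k$.
\item For each $j$ with $c_j=0$, the prover sends the private part of segment
$j$. The remaining segments form the \emph{chain}, and we number them
$1,\ldots,u$ in their original order. The prover measures their random bits.

If $u\geq1$, the prover performs a Bell measurement on the witness and the port
$\reg I'$ of the first segment of the chain, with outcome $\mu_1$. For
$v=2,\ldots,u$, it performs a Bell measurement on the port $\reg O'$ of segment
$v-1$ and the port $\reg I'$ of segment $v$, with outcome $\mu_v$. It sends
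$\mu_1,\ldots,\mu_u$ and the input labels of the first segment for the input
$\mu_1$. For every $v\geq2$, position $p\leq2m$ and bit $b$, it also sends the
\emph{link}
\begin{equation}
  \ell^{\,\mathrm{out},\,v-1}_{p,\,b}\oplus
  \ell^{\,\mathrm{in},\,v}_{p,\,b\oplus\mu_{v,p}},
\end{equation}
formed from an output label of segment $v-1$ and an input label of segment $v$.
\item The verifier tests each segment with $c_j=0$ for the state $\ket\gamma$.
It evaluates the chain in order. The first input is $\kappa_1=\mu_1$. If segment
$v-1$ has output $s_{v-1}$, then the next input is
$\kappa_v=\mu_v\oplus s_{v-1}$, and its labels are obtained from the links. The
verifier accepts if every test and every evaluation accepts.
\end{enumerate}

The next three lemmas prove the first part of Theorem~\ref{thm:xi}. Define the
\emph{ideal distribution} on the $\mu_v$ and the wire values of the chain as
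follows. All verdicts are $1$. The $\mu_v$, the injection outcomes and the
outputs are independent and uniform. The inputs $\kappa_v$ are determined as in
the protocol.

\begin{lemma}\label{lem:complete}
On a yes-instance, for every $c$, the $\mu_v$ and the wire values in an honest
execution are negligibly close to the ideal distribution. In particular, the
verifier accepts with probability $1-\negl(n)$. If $u\geq1$, then applying
$\sigma_{s_u}$ to the last port $\reg O'$ recovers the witness up to negligible
trace distance.
\end{lemma}

\begin{proof}
The tests for $\ket\gamma$ always pass. The prover's Bell measurements act on
different registers from the evaluations. We may therefore postpone the
measurement of $\mu_v$ until just before segment $v$ is evaluated. In this order
every Bell measurement is an ordinary teleportation, with a uniform and
independent outcome. The input $\kappa_v$ cancels the two Pauli operations
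acquired since the previous segment. Hence the witness is subjected $u$ times to
$V$, a measurement of the output bit, and $V^*$. If $V$ rejects the witness with
probability $\epsilon$, then by the gentle measurement lemma this process is
within $O(k\sqrt\epsilon)$ of one that always accepts and leaves the witness
unchanged.
\end{proof}

\begin{lemma}\label{lem:sound}
On a no-instance, every prover is accepted with probability at most
$\bigl(2^{-k/2}+k\,2^{1-2n}\bigr)^2$.
\end{lemma}

\begin{proof}
We first define an operator on the public part of one segment that bounds every
way of evaluating it. Let $B_{\mathrm{bad}}$ project onto the matrices $h$ that
are not good. For each input $\kappa$, let $B_\kappa$ be the acceptance operator
of the following inefficient procedure. It reads $h$ and the table, and rejects
unless $h$ is good. It then evaluates the segment on $\kappa$, using for each
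row its unique successful decryption and rejecting if there is none. Set
\begin{equation}
  B=B_{\mathrm{bad}}+\sum_{\kappa}B_\kappa.
\end{equation}
When $h$ is good, a wrong label either causes rejection or gives the same
plaintext. So for any input $\kappa$ and any labels, the acceptance operator of
the actual evaluation is at most $B_{\mathrm{bad}}+B_\kappa\leq B$.

In the public part of $\ket\gamma$, the register $\reg I$ is maximally mixed
before encryption. Thus $\bra\gamma B_\kappa\ket\gamma\leq2^{-2m-8n}$ for each
$\kappa$, and \eqref{eq:good} gives $\bra\gamma B\ket\gamma\leq2^{1-8n}$. Let
$\Gamma$ project onto the eigenvectors of $B$ with eigenvalue at least
$2^{-4n}$. Then
\begin{equation}\label{eq:Gamma}
  \bra\gamma\Gamma\ket\gamma\leq2^{1-4n}
  \qquad\text{and}\qquad
  \norm{(I-\Gamma)B(I-\Gamma)}\leq2^{-4n}.
\end{equation}

Let $M_c$ be the verifier's acceptance operator for the challenge $c$, and write
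$\Gamma_j$ for $\Gamma$ acting on $\reg X_j$. If $c_j=0$, then $M_c$ is at most
$\proj\gamma$ on segment $j$, tensored with the identity. If $c_j=1$, then the
input and labels of segment $j$ come from measuring registers other than
$\reg X_j$, so $M_c$ is at most $B$ on $\reg X_j$, tensored with the identity.
By \eqref{eq:Gamma},
\begin{equation}
  \bigl\lVert M_c^{1/2}\Gamma_j\bigr\rVert\leq2^{1-2n}\ \text{ if }c_j=0,
  \qquad
  \bigl\lVert M_c^{1/2}(I-\Gamma_j)\bigr\rVert\leq2^{1-2n}\ \text{ if }c_j=1.
\end{equation}
Let $\Gamma^{(c)}$ be the product of $\Gamma_j$ over the $j$ with $c_j=1$ and
$I-\Gamma_j$ over the $j$ with $c_j=0$. Expanding $I-\Gamma^{(c)}$ according to
the first factor that fails gives
$\lVert M_c^{1/2}(I-\Gamma^{(c)})\rVert\leq k\,2^{1-2n}$.

Now let $\ket\psi$ purify the first message. The prover's response does not act
on $\reg X_1,\ldots,\reg X_k$, so it commutes with $\Gamma^{(c)}$. The square
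root of the acceptance probability for $c$ is therefore at most
$\lVert\Gamma^{(c)}\ket\psi\rVert+k\,2^{1-2n}$. The projections $\Gamma^{(c)}$
sum to the identity, so the average of $\lVert\Gamma^{(c)}\ket\psi\rVert^2$ is
$2^{-k}$. Minkowski's inequality completes the proof.
\end{proof}

For $k=n+2$ and large $n$, this bound is at most $2^{-n-1}$.

\begin{lemma}\label{lem:hvzk}
The protocol has an honest-verifier simulator.
\end{lemma}

\begin{proof}
The simulator prepares $\ket\gamma$ for each $j$ with $c_j=0$. For the chain, it
samples the $\mu_v$ and the wire values from the ideal distribution. Call a
label, row or link \emph{active} if it corresponds to these values. The
simulator chooses the matrices $h$ and the active labels uniformly. It computes
the active links honestly and makes the inactive links uniform.

For each step $i$ of a segment, the simulator chooses a uniform Clifford
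operation $G_i$ on $\reg Q_{i-1}$. It encrypts $G_i$ in the active row and makes
the inactive row uniform. It builds the state of $\reg Q$ \emph{backwards}. It
starts with $\reg Q_d$ maximally mixed. For $i=d,\ldots,1$, it appends the values
and active labels of the wires measured in step $i$, and applies $G_i^*$.

To compare this with the honest state, define a hybrid $(v,i)$ for
$1\leq v\leq u$ and $0\leq i\leq d$. In it, segments $1,\ldots,v-1$ and the first
$i$ steps of segment $v$ are run on the witness without garbling, in the order
used in Lemma~\ref{lem:complete}. Their outcomes determine which labels are
active. The earlier segments, the links into segments up to $v$, and the rows of
the first $i$ steps of segment $v$ are produced as by the simulator. The state
of segment $v$ is built backwards from step $i$, starting from the actual
remaining state encrypted by $E_i$. Everything else is honest. Hybrid $(1,0)$ is
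the honest state.

Consider hybrid $(v,i-1)$, and let $b$ be the value of $w(i)$. This value does
not depend on the labels. The label $\ell_{w(i),1-b}$ occurs only as the key of
row $(i,1-b)$, because the step or link that produced the wire has already been
simulated. By the security of $g$, we may replace that row by a uniform string.
The reduction is efficient when it has the witness as advice.

After this replacement, $E_{i-1}$ occurs only in $G_{i,b}$ and in the encryption
of the remaining state. So $G_i:=G_{i,b}$ is uniform and independent of the
other random choices, and we may write the encryption as
\begin{equation}
  E_{i-1}=G_i^*\bigl(E_i\otimes\Lambda^{(i)}\bigr)F_{i,b}.
\end{equation}
The bits $z_w$ of the qubits measured in step $i$ now occur only in this one
application of $\Lambda^{(i)}$. Averaging over them measures those qubits, and
leaves their active labels in their blocks. The result is exactly hybrid
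$(v,i)$.

In hybrid $(v,d)$, the operation $E_d$ occurs only in the encryption of
$\reg Q_d$. That register is therefore maximally mixed and independent of
everything else. Each inactive output label of segment $v$ occurs in at most one
link, which it makes uniform. Hence hybrid $(v,d)$ equals hybrid $(v+1,0)$ when
$v<u$. The last hybrid depends on the witness only through the $\mu_v$ and the
wire values. By Lemma~\ref{lem:complete}, it is negligibly close to the
simulator's output. There are polynomially many hybrids, so the lemma follows.
\end{proof}

\subsection{A protocol from EFI pairs}\label{sec:many}

We use the following theorem of Broadbent and Grilo~\cite{BG20}. For every
problem in \QMA{} there are a polynomial $q$ and an efficient map from instances
to lists of two-outcome tests, each acting on five qubits of a polynomial-size
register, with two properties. On a no-instance, every state passes a uniformly
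chosen test with probability at most $1-1/q$. On a yes-instance, one can
efficiently prepare from witnesses a state that passes every test with
probability $1-\negl(n)$, and whose five-qubit marginals can be computed from
the instance to negligible error. By repeating tests and doubling $q$, we may
assume that the number of tests is a power of two.

Let $\rho_0,\rho_1$ be an EFI pair on a register $\reg E$, with purifications
$\ket{\psi_0},\ket{\psi_1}$ on $(\reg E,\reg F)$ and fidelity at most $2^{-r}$.
Here the prover commits to a bit $b$ by sending the $\reg E$ part of
$\ket{\psi_b}$. It opens by sending $b$ and $\reg F$, and the verifier tests for
$\ket{\psi_b}$.

\begin{proof}[Proof of the second part of Theorem~\ref{thm:xi}]
The prover prepares $N=q(n+4)$ copies of the state above. It sends them under a
quantum one-time pad, together with commitments to all bits of the key. The
challenge selects one test for each copy. The prover opens the $10N$ key bits of
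the tested qubits, and the verifier checks the openings, decrypts, and applies
the tests. Completeness is immediate. For simulation, replace the unopened
commitments by commitments to $0$. The untested qubits are then maximally mixed,
and the tested qubits can be prepared from the known marginals.

For soundness, take complementary projections $\Delta_0,\Delta_1$ on $\reg E$
with $\tr(\Delta_{1-b}\rho_b)\leq2^{-r}$. For a string $y$ of opened key bits,
write $\Delta_y$ and $\ket{\psi_y}$ for the corresponding tensor products, and
let $M_{c,y}$ be the operator for passing the tests after decryption by $y$.
The verifier's acceptance operator is
$\sum_y\proj y\otimes\proj{\psi_y}\otimes M_{c,y}$. Since
$\lVert(I-\Delta_y)\ket{\psi_y}\rVert^2\leq10N2^{-r}$, the triangle inequality
bounds the acceptance probability for $c$ by
\begin{equation}
  2\tr(B_c\,\xi)+20N2^{-r},
  \qquad\text{where}\quad B_c=\sum_y\Delta_y\otimes M_{c,y}
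\end{equation}
and $\xi$ is the state of the first message. The operator $B_c$ describes
measuring all commitments with $\{\Delta_0,\Delta_1\}$, decrypting, and applying
the tests. Its average over $c$ thus has norm at most
$(1-1/q)^N\leq e^{-n-4}$. Taking $r$ large enough gives soundness error at most
$2^{-n-1}$.
\end{proof}

%------------------------------------------------------------------------------%
\section{Description of the proof system}\label{sec:description}
%------------------------------------------------------------------------------%

Fix either of the $\Xi$-protocols of Theorem~\ref{thm:xi}, with challenge length
$k$. From now on the only assumption we need is an EFI pair, which one-way
functions also provide.

\subsection{Verifier's commitments}

With $\ket{\psi_0},\ket{\psi_1}$ as in Section~\ref{sec:many}, define
\begin{equation}\label{eq:phi}
  \ket{\phi_v}=\frac{\ket0\ket{\psi_0}+(-1)^v\ket1\ket{\psi_1}}{\sqrt2}
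  \qquad(v\in\{0,1\}),
\end{equation}
following~\cite{HMY23}. The \emph{commitment register} $\reg C$ consists of the
first qubit and $\reg F$. To commit to $v$, the verifier prepares $\ket{\phi_v}$
and sends $\reg C$. To open, it sends $\reg E$ and a \emph{claim} qubit
containing $v$. The prover checks the opening with the projection
\begin{equation}\label{eq:check}
  \sum_{v}\proj v\otimes\proj{\phi_v}.
\end{equation}
Strings are committed bit by bit.

The two states of $\reg C$ differ only in their off-diagonal blocks. Their trace
distance is $\lVert\tr_{\reg E}\ket{\psi_0}\bra{\psi_1}\rVert_1$, which is the
fidelity of $\rho_0$ and $\rho_1$ and so is at most $2^{-r}$. By Uhlmann's
theorem, there is a unitary $\Upsilon$ on $\reg E$ with
\begin{equation}\label{eq:hiding}
  \norm{\ket{\phi_1}-\Upsilon\ket{\phi_0}}\leq2^{(1-r)/2}.
\end{equation}

\subsection{The interaction}

\begin{enumerate}
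\item \emph{Commitment.}
The verifier chooses a uniform $c\in\{0,1\}^k$. For each $i<t$ and $j\leq n$, it
chooses uniform \emph{shares} $c_{i,j,0},c_{i,j,1}\in\{0,1\}^k$ subject to
$c_{i,j,0}\oplus c_{i,j,1}=c$. It commits to $c$ and to all of the shares.
\item \emph{Slots $i=1,\ldots,t-1$.}
The prover sends a uniform $b\in\{0,1\}^n$, and the verifier opens
$c_{i,j,b_j}$ for every $j$. The prover aborts if a check fails.
\item \emph{Slot $t$.}
The prover sends the first message $\reg X$ of the $\Xi$-protocol. The verifier
opens $c$ and all shares not yet opened. The prover aborts if a check fails, or
if some pair of claimed shares does not sum to the claimed $c$.
\item \emph{Response.}
The prover measures the claimed $c$ and sends its response $\reg Y$. The
verifier decides as in the $\Xi$-protocol.
\end{enumerate}
There are $2t+2$ messages. For $t=1$ there are no shares and the second stage is
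empty. Each opening occupies a fixed field of the message that carries it, and
the prover keeps all openings that it receives.

%------------------------------------------------------------------------------%
\section{Completeness and soundness of the proof system}\label{sec:soundness}
%------------------------------------------------------------------------------%

An honest verifier passes all of the prover's checks. Completeness and the
number of witnesses are therefore inherited from the $\Xi$-protocol. In the
single-witness protocol, the verifier can return the witness by announcing the
last output $s_u$, by Lemma~\ref{lem:complete}. (If the chain is empty, the
witness was never touched.) The prover does not answer this extra message, so it
has no effect on soundness or zero-knowledge.

For soundness, let $K$ be the number of committed bits. Modify the verifier so
that it prepares $\ket{\phi_0}$ for every commitment, and applies $\Upsilon$ to
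$\reg E$ just before opening a $1$. The prover has no access to $\reg E$ before
that moment. By \eqref{eq:hiding}, the modification thus changes the acceptance
probability by at most $2K\,2^{(1-r)/2}$. We choose $r$ so that this is at most
$2^{-n-1}$.

The modified verifier does not need to know a committed value until it opens it.
In the first $t-1$ slots it opens one share from each pair, and these shares are
uniform and independent of $c$. So it may choose them as they are requested,
choose $c$ after receiving $\reg X$, and then compute the other shares from $c$.
Everything except the choice of $c$ and the final measurement can now be
regarded as part of a prover for the $\Xi$-protocol. That prover succeeds with
probability at most $2^{-n-1}$, so the soundness error is at most $2^{-n}$.

%------------------------------------------------------------------------------%
\section{Zero-knowledge property of the proof system}\label{sec:zk}
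%------------------------------------------------------------------------------%

Fix a yes-instance, a polynomial-time verifier, and a polynomially bounded $L$.
We will write the interaction as an isometry, replace it by an operator that
does not involve the witness, and then implement that operator.

An \emph{efficient contraction} is an operator
$X=(\bra{0\cdots0}\otimes I)\,U\,(\ket{0\cdots0}\otimes I)$, where $U$ is a
polynomial-size unitary circuit and the two strings of zeros may have different
lengths. Efficient contractions are closed under polynomial-length products and
under adjoints. They are closed under $X\mapsto I-X^*X$, by projecting onto the
complementary outcome between $U$ and $U^*$. They are also closed under uniform
averages of a family indexed by bit strings, provided one circuit implements the
family with the index as a control. For this, prepare the index in uniform
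superposition and project onto that superposition afterwards.

\subsubsection*{Step 1: two consequences of indistinguishability}

\begin{lemma}\label{lem:operator}
Let $\xi_0,\xi_1$ be computationally indistinguishable states of a register
$\reg Z$, and let $X$ be an efficient contraction on $\reg Z$ and other
registers. Then $\tr_{\reg Z}\bigl[X((\xi_0-\xi_1)\otimes I)\bigr]$ has
negligible operator norm.
\end{lemma}

\begin{proof}
By padding with zeros, we may assume that $X$ is square. Call the operator in
question $D$. For a unit vector $\ket z$, the number $\bra zD\ket z$ is the
difference of $\tr[X(\xi_b\otimes\proj z)]$ for $b=0$ and $b=1$. Hadamard tests
on the circuit for $X$, with $\ket z$ as advice, have biases equal to the real
and imaginary parts of these traces. So $\lvert\bra zD\ket z\rvert$ is negligible
for every $\ket z$. The norm of an operator is at most twice its numerical
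radius.
\end{proof}

\begin{lemma}\label{lem:binding}
Let $\Pi$ and $\Pi'$ be the checks \eqref{eq:check} for two openings of the same
commitment register $\reg C$, and let $Z$ and $Z'$ be Pauli $Z$ operations on
their claim qubits. If $X$ is an efficient contraction that does not act on
$\reg C$, then $\norm{Z'\Pi'X\Pi Z-\Pi'X\Pi}$ is negligible.
\end{lemma}

\begin{proof}
After a swap, we may assume that both openings use the same register $\reg E$.
The difference is $-2$ times the sum of the two terms in which the claims
disagree. Each of these has norm at most
$\lVert\bra{\phi_{1-v}}X\ket{\phi_v}\rVert$. Because $X$ does not act on
$\reg C$, equation \eqref{eq:phi} gives
\begin{equation}
  \bra{\phi_{1-v}}X\ket{\phi_v}
  =\tfrac12\tr_{\reg E}\bigl[X((\rho_0-\rho_1)\otimes I)\bigr],
\end{equation}
and Lemma~\ref{lem:operator} applies.
\end{proof}

\subsubsection*{Step 2: describing the interaction by operators}

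The simulator begins by running the verifier until it has sent its commitments.
All of the estimates below are in operator norm, so they hold for whatever state
results, together with any reference register.

In slot $i$, the verifier applies a unitary $U_i$ to its private register and
the message register, which then returns to the prover. For $i<t$, let
$\Pi_{i,b}$ be the prover's check after it has sent $b$, and define
\begin{equation}
  S_{i,b}=\Pi_{i,b}\,U_i\,(I\otimes\ket b),
  \qquad
  S_i=2^{-n/2}\sum_b\ket b\otimes S_{i,b}.
\end{equation}
The extra copy of $b$ stays with the prover. Thus $S_i$ describes slot $i$ when
the prover does not abort. Let $\overline S_i$ be the corresponding operator for
an abort, with $I-\Pi_{i,b}$ in place of $\Pi_{i,b}$.

In the last slot, let $\Pi_t$ be the prover's complete check, and let
$\Pi_{t,c}$ be the part of it in which the claimed challenge is $c$. For a pure
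state $\ket\alpha$ of $\reg X$ and some registers that the verifier does not
touch in this slot, define
\begin{equation}
  S_t[\alpha]=\Pi_t\,U_t\,(I\otimes\ket\alpha).
\end{equation}
Define $S_{t,c}[\alpha]$ and $\overline S_t[\alpha]$ in the same way from
$\Pi_{t,c}$ and $I-\Pi_t$. We use three kinds of states.
\begin{itemize}
\item $\ket\alpha$ purifies the honest prover's first message and memory.
\item $\ket{\alpha_c}$ is obtained from $\ket\alpha$ by coherently computing the
honest response $\reg Y$ to $c$.
\item $\ket{\beta_c}$ purifies the output of the honest-verifier simulator on
$c$. We write $\ket{\beta_0}$ when $c=0^k$.
\end{itemize}
The states $\ket{\alpha_c}$ and $\ket{\beta_c}$ are computationally
indistinguishable on $(\reg X,\reg Y)$. It follows that $\ket\alpha$ and
$\ket{\beta_0}$ are computationally indistinguishable on $\reg X$.

Write $S_t=S_t[\alpha]$, and define
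\begin{equation}
  H_i=S_i^*S_i\quad(i<t),
  \qquad
  H_t=S_t[\beta_0]^*S_t[\beta_0].
\end{equation}
These are efficient contractions with $0\leq H_i\leq I$, and none of them
involves the witness. By Lemma~\ref{lem:operator}, $\norm{S_t^*S_t-H_t}$ is
negligible.

\subsubsection*{Step 3: reading the challenge in advance}

We next define an efficient contraction $J_i$ that acts like $H_i^2$ but also
writes the challenge into a new $k$-qubit register $\reg K$, initialized to
$\ket{0^k}$.

For $i<t$, let $J_i$ be the average, over all $b,b'\in\{0,1\}^n$, of
\begin{equation}\label{eq:J}
  \bigl(S_{i,b}^*\,X_j\,S_{i,b}\bigr)\bigl(S_{i,b'}^*\,X_j\,S_{i,b'}\bigr).
\end{equation}
Here $j$ is the first position in which $b$ and $b'$ differ, and $X_j$ adds the
claimed share in position $j$ into $\reg K$, modulo $2$. If $b=b'$, the
operations $X_j$ are omitted. For the last slot, let
\begin{equation}
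  J_t=\bigl(S_t[\beta_0]^*\,X\,S_t[\beta_0]\bigr)H_t,
\end{equation}
where $X$ adds the claimed challenge into $\reg K$. We refer to the checks
inside $J_i$ as \emph{trial openings}. Writing
$J_i=\sum_c\ket c_{\reg K}\otimes J_{i,c}$, we have $\sum_cJ_{i,c}=H_i^2$.

The next lemma says that the value written in $\reg K$ agrees with the challenge
that is eventually opened. Put $R_{i,c}=S_{t,c}[\alpha]\,S_{t-1}\cdots S_i$ and
$R_i=\sum_cR_{i,c}=S_t\cdots S_i$.

\begin{lemma}\label{lem:extract}
For every $i\leq t$, the norm of $\sum_cR_{i,c}J_{i,c}-R_iH_i^2$ is negligible.
\end{lemma}

\begin{proof}
For $s\in\{0,1\}^k$, let
\begin{equation}
  R^s=\sum_c(-1)^{s\cdot c}R_{i,c}
  \qquad\text{and}\qquad
  J^s=\sum_c(-1)^{s\cdot c}J_{i,c}.
\end{equation}
The average of $R^sJ^s$ over $s$ is $\sum_cR_{i,c}J_{i,c}$, and
$R^0J^0=R_iH_i^2$. It therefore suffices to show that $R^sJ^s$ is negligibly
close to $R^0J^0$ for each $s$.

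Suppose first that $i<t$. The terms of \eqref{eq:J} with $b=b'$ have total
weight $2^{-n}$, so fix $b\neq b'$ and the corresponding $j$. In $J^s$, each
$X_j$ is replaced by $Z^s$ acting on the claimed share. In $R^s$, the operation
$Z^s$ acts on the claimed challenge after the last check. That check forces the
claimed challenge to be the sum of the claims for $c_{i,j,0}$ and $c_{i,j,1}$.
We may therefore apply $Z^s$ to these two claims instead. Stored claims are only
read in the standard basis, so these gates can be moved back to the moments when
the two shares are actually opened.

Split the operator into two parts according to the $j$-th bit that the prover
sends in the actual slot $i$. In each part, it is fixed which share is opened in
slot $i$ and which in slot $t$. The $Z$ gates now form at most $2k$ pairs. Each
pair consists of a gate at the trial opening of one committed bit and a gate at
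its actual opening. Nothing acts on that commitment register between the two.
Indeed, the verifier never holds it, and the two factors of \eqref{eq:J} open
different shares in position $j$. The intervening operations form an efficient
contraction, once $\ket\alpha$ is regarded as part of the input.
Lemma~\ref{lem:binding} thus removes the pairs one at a time, each at negligible
cost, which leaves the corresponding term of $R^0J^0$.

For $i=t$ the same argument applies directly to the commitments to the bits of
$c$.
\end{proof}

\subsubsection*{Step 4: expanding the interaction}

Let $\Phi=S_t\cdots S_1$, which describes all $t$ slots when there is no abort,
and let $N_i=S_i(I-H_i^2)^L$. We have
\begin{equation}
  S_i=\sum_{l=0}^{L-1}S_iH_i^2(I-H_i^2)^l+N_i.
\end{equation}
Substitute this for $S_1$, then for $S_2$ in the term containing $N_1$, and so
on. The result is the identity
\begin{equation}\label{eq:expand}
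  \Phi=\sum_{i=1}^t\sum_{l=0}^{L-1}
  R_i\,H_i^2\,(I-H_i^2)^l\,N_{i-1}\cdots N_1
  \;+\;N_t\cdots N_1.
\end{equation}

The last term is small. For $0\leq y\leq1$ we have
$y(1-y^2)^{2L}\leq ye^{-2Ly^2}\leq1/(2\sqrt L)$. Since $S_i^*S_i$ is equal or
negligibly close to $H_i$, this gives $\norm{N_i}^2\leq1/\sqrt L$ for every $i$
and all large $n$. Therefore
\begin{equation}\label{eq:remainder}
  \norm{N_t\cdots N_1}\leq L^{-t/4}.
\end{equation}

In the other terms we replace $H_i^2$ by $J_i$. Define
\begin{equation}\label{eq:Omega}
  \Omega=\sum_{i=1}^t\sum_{l=0}^{L-1}
  S_{t-1}\cdots S_i\,J_i\,(I-H_i^2)^l\,N_{i-1}\cdots N_1
  =\sum_c\ket c_{\reg K}\otimes\Omega_c,
\end{equation}
where empty products are the identity. This is a sum of $tL$ efficient
contractions, and it does not involve the witness. In particular
$\lVert\sum_c\Omega_c^*\Omega_c\rVert=\norm\Omega^2\leq(tL)^2$. Combining
\eqref{eq:expand} and \eqref{eq:remainder} with Lemma~\ref{lem:extract}, we
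obtain
\begin{equation}\label{eq:approx}
  \Bigl\lVert\Phi-\sum_cS_{t,c}[\alpha]\,\Omega_c\Bigr\rVert\leq\eta,
  \qquad\text{where}\quad\eta=L^{-t/4}+\negl(n).
\end{equation}

\subsubsection*{Step 5: removing the witness}

The prover's response is an isometry $P$, controlled by the claimed challenge,
that satisfies $P\,S_{t,c}[\alpha]=S_{t,c}[\alpha_c]$. The entire interaction
after the commitments is the isometry
\begin{equation}
  \Theta=\Bigl(\bigoplus_{i<t}\overline S_iS_{i-1}\cdots S_1\Bigr)
  \oplus\overline S_t[\alpha]\,S_{t-1}\cdots S_1\oplus P\Phi.
\end{equation}
The index of the summand records whether and when the prover aborted. The prover
keeps a copy of it, and the verifier is told its value. We compare $\Theta$ with
\begin{equation}
  \Theta'=\Bigl(\bigoplus_{i<t}\overline S_iS_{i-1}\cdots S_1\Bigr)
  \oplus\overline S_t[\beta_0]\,S_{t-1}\cdots S_1
  \oplus\sum_cS_{t,c}[\beta_c]\,\Omega_c.
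\end{equation}

\begin{lemma}\label{lem:compare}
Let $M$ be the acceptance operator of an efficient test on the verifier's view
and the reference register. Then
$\norm{\Theta^*M\Theta-\Theta'^*M\Theta'}\leq\delta$, where
$\delta=O(L^{-t/4})+\negl(n)$.
\end{lemma}

\begin{proof}
There are no cross terms between summands, because $M$ does not act on the
prover's records. The first $t-1$ summands are identical. The summands for an
abort in slot $t$ contribute a negligible difference, by
Lemma~\ref{lem:operator} applied to the register $\reg X$.

For the last summand, \eqref{eq:approx} lets us replace $P\Phi$ by
$\sum_cS_{t,c}[\alpha_c]\Omega_c$ at a cost of at most $\eta(2+\eta)$. The prover
keeps the claimed challenge, so there are no cross terms between different
values of $c$ either. The remaining difference is
$\sum_c\Omega_c^*D_c\Omega_c$, where
\begin{equation}
  D_c=S_{t,c}[\alpha_c]^*M\,S_{t,c}[\alpha_c]
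     -S_{t,c}[\beta_c]^*M\,S_{t,c}[\beta_c].
\end{equation}
By Lemma~\ref{lem:operator} applied to $(\reg X,\reg Y)$, the norm of $D_c$ is
negligible, uniformly in $c$. Although there are exponentially many values of
$c$, the sum has norm at most $(tL)^2\max_c\norm{D_c}$, which is negligible.
\end{proof}

\subsubsection*{Step 6: implementing the simulator}

The operator $\Theta'$ is a sum of $t+tL$ efficient contractions. For the abort
summands this is clear. For the last summand, apply one term of
\eqref{eq:Omega}, prepare $\ket{\beta_c}$ controlled on the value $c$ in
$\reg K$, and apply $U_t$ and $\Pi_t$. Then add the claimed challenge into
$\reg K$ and project $\reg K$ onto $\ket{0^k}$. Hence $\Theta'/a$ is an efficient
contraction, where $a$ is the least power of two that is at least $t+tL$.

Choose an odd $q=O(a)$ such that $\theta=\pi/(2q)$ satisfies
$\sin\theta\leq1/a$. With one extra qubit rotation, we obtain a circuit whose
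zero-to-zero block is $(\sin\theta)\Theta'$. The simulator applies $(q-1)/2$
iterations of amplitude amplification to this circuit. The two reflections in
each iteration act only on the simulator's own ancillas.

Taking $M=I$ in Lemma~\ref{lem:compare} shows that
$\norm{\Theta'^*\Theta'-I}\leq\delta$. We may assume $\delta\leq1/2$, since
otherwise there is nothing to prove. Every singular value $\lambda$ of $\Theta'$
is then within $\delta$ of $1$. Amplitude amplification acts separately on
orthogonal two-dimensional subspaces, one for each right singular vector. It
sends such a vector to the corresponding left singular vector with amplitude
$\sin(q\arcsin(\lambda\sin\theta))$, and to a failure state otherwise. Because
$q\sin\theta\leq\pi/2$ and $\lambda\sin\theta\leq3/4$, we have
\begin{equation}
  q\arcsin(\lambda\sin\theta)=\pi/2+O(\delta).
\end{equation}
The amplified circuit is thus within $O(\delta)$ of the isometry
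$\Theta'(\Theta'^*\Theta')^{-1/2}$, which is within $\delta$ of $\Theta'$.

The simulator outputs the verifier's view from the resulting state. By
Lemma~\ref{lem:compare}, every efficient test distinguishes this output from the
real view with advantage $O(L^{-t/4})+\negl(n)$. The simulator runs in strict
time $\mathrm{poly}(n,L)$, and it reaches the verifier's private register only
through the verifier's unitaries and their inverses. This completes the proofs
of Theorems~\ref{thm:main} and~\ref{thm:efi}. \qed

\begin{remark}
If inverse-polynomial soundness error is enough, three messages suffice for
standard zero-knowledge with one witness. Use the protocol of
Section~\ref{sec:xi} by itself, with $k=O(\log n)$. By Lemma~\ref{lem:sound}, its
soundness error is $2^{-k}+\negl(n)$. Steps 5 and 6 apply with no aborts, with
$\Omega_c=I$ for each of the polynomially many challenges, and with $\eta=0$.
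\end{remark}

%------------------------------------------------------------------------------%
\section{Three messages do not suffice}\label{sec:lower}
%------------------------------------------------------------------------------%

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
We may assume that all three messages use one register $\reg M$, and that the
prover sends the first and the last. The honest verifier has a private register
$\reg V$, initially $\ket0$. It applies a unitary $U$ to $(\reg V,\reg M)$ after
the first message, and a measurement with acceptance operator $M$ after the
last. Let $s$ be the soundness error.

Add a private flag qubit, and define an isometry $Y$ and a reflection $R$ by
\begin{equation}
  Y\ket\xi=\frac{\ket0\otimes\ket0_{\reg V}\ket\xi
               -\ket1\otimes U\ket0_{\reg V}\ket\xi}{\sqrt2},
  \qquad
  R=I-2YY^*.
\end{equation}
The reflection $R$ has an efficient circuit. It is its own inverse, and it maps
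$\ket0\otimes\ket0_{\reg V}\ket\xi$ to $\ket1\otimes U\ket0_{\reg V}\ket\xi$.
Consider the verifier that starts with its private qubits set to zero and uses
$R$ in place of $U$. Our algorithm runs the simulator on this verifier, and
accepts if the flag is $1$ and the honest measurement accepts the simulated
view.

In a real interaction, this verifier behaves exactly like the honest one. So on
a yes-instance the algorithm accepts with probability at least
$1/3-\negl(n)$.

Now consider a no-instance. Purify the simulator, and suppose that it applies
$R$ a total of $Q$ times, possibly with a control qubit. Between these queries
it applies unitaries $O_0,\ldots,O_Q$, which act on neither the flag nor
$\reg V$. Let $\ket{\zeta_j}$ be the state just before query $j$. Let
$\ket{\chi_j}$ be $Y^*$ applied to the part of $\ket{\zeta_j}$ in which the
control qubit, if any, is $1$. Then query $j$ maps $\ket{\zeta_j}$ to
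$\ket{\zeta_j}-2Y\ket{\chi_j}$, and so the final state is
\begin{equation}
  O_Q\cdots O_0\ket{0\cdots0}-2\sum_{j=1}^QO_Q\cdots O_j\,Y\ket{\chi_j}.
\end{equation}
The flag is $0$ in the first term. The part of the final state with flag $1$ is
therefore
\begin{equation}\label{eq:flag}
  \sqrt2\,\sum_{j=1}^QO_Q\cdots O_j\,U\bigl(\ket0_{\reg V}\ket{\chi_j}\bigr).
\end{equation}

Each summand describes an ordinary prover interacting with the honest verifier.
This prover runs the simulator privately up to query $j$ and attempts to apply
$Y^*$, which succeeds with probability $\lVert\ket{\chi_j}\rVert^2$. It then
sends $\reg M$, applies $O_Q\cdots O_j$ when the answer arrives, and sends the
last message. This prover is efficient. Its acceptance probability is at least
the squared norm of $M^{1/2}$ applied to the summand, so that norm is at most
$\sqrt s$.

By the triangle inequality applied to \eqref{eq:flag}, our algorithm accepts
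with probability at most $2Q^2s$, which is negligible. Repeating the algorithm
places the problem in \BQP.
\end{proof}

%------------------------------------------------------------------------------%
\section{Conclusion}\label{sec:conclusion}
%------------------------------------------------------------------------------%

Assuming one-way functions and $\QMA\neq\BQP$, black-box proof systems for
\QMA{} with negligible soundness error need exactly four messages for
$\varepsilon$-zero-knowledge. For standard zero-knowledge, any unbounded number
of messages suffices and no constant does. In both cases one copy of the witness
is enough. Several questions remain open.

\begin{enumerate}
\item Does Theorem~\ref{thm:main} hold under EFI pairs alone? We use one-way
functions only to encrypt a long description of a Clifford operation under a
short label.
\item Can a non-black-box simulator achieve negligible error for a
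constant-round proof system with negligible statistical soundness error? This is
the form of the question of~\cite{BJSW16} that neither our results nor the known
lower bounds decide.
\item In~\cite{BJSW16} only the first message is quantum, and the verifier needs
little quantum memory. Our proof system does not have these features. Can they
be combined with a single witness, few rounds and negligible statistical
soundness error?
\end{enumerate}

\appendix

%------------------------------------------------------------------------------%
\section{Preliminaries}\label{sec:prelim}
%------------------------------------------------------------------------------%

\subsection{Basic terminology}

We write $X^*$ for the adjoint, $\norm X$ for the operator norm and $\norm X_1$
for the trace norm. The fidelity of two states is
$\lVert\sqrt{\rho_0}\sqrt{\rho_1}\rVert_1$. A polynomially bounded function is
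assumed to be computable in polynomial time. We take $n$ to be large; short
inputs are handled by adding a constant to the security parameter. We ignore
the exponentially small errors that arise from compiling circuits into a finite
gate set and from sampling Clifford operations with finitely many random bits.
Lemma~\ref{lem:sound} does not depend on the distribution of the $E_i$.

\subsection{Indistinguishability and zero-knowledge}

As in~\cite{Wat09,BJSW16}, all computational security is against
polynomial-size quantum circuits with arbitrary quantum advice. Since the
circuits and advice are non-uniform, one negligible function bounds the
advantage of all distinguishers of any given polynomial size. For a
$\Xi$-protocol, this bound is also uniform in the challenge.

A dishonest verifier is a sequence of polynomial-size unitary circuits, each
acting on a private register and a message register. The private register
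contains an auxiliary input, which may be entangled with a reference register.
The verifier's \emph{view} is its private register together with the prover's
last message or notice of abort. Any output of the verifier is an efficient
function of its view.

A \emph{black-box simulator} may apply the verifier's unitaries, their inverses,
and their controlled versions, but does not otherwise act on the private
register. It has \emph{error} $\varepsilon$ if, on yes-instances, every efficient
test on the view and the reference distinguishes the real and simulated views
with advantage at most $\varepsilon(n)+\negl(n)$. A proof system is
\emph{quantum computational zero-knowledge} if it has a polynomial-time
simulator with negligible error. It is \emph{$\varepsilon$-zero-knowledge} if,
for every inverse polynomial $\varepsilon$, it has a simulator with error
$\varepsilon$ and running time $\mathrm{poly}(n,1/\varepsilon)$.

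\subsection{Cryptographic tools}

We use one-way functions only through a quantum-secure pseudorandom generator of
arbitrary polynomial stretch. Such a generator is given by the construction
of~\cite{HILL99}, whose security carries over to quantum adversaries
(see~\cite{Zha12}).

An \emph{EFI pair}~\cite{BCQ23} is a pair of efficiently preparable families of
mixed states that are computationally indistinguishable and have at least
inverse-polynomial trace distance. By taking tensor powers, we may assume that
their fidelity is at most $2^{-r}$, for any chosen polynomial $r$. The output of
a pseudorandom generator and a uniform string form an EFI pair.

\end{document}
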